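\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Ass}{\mathsf{Ass}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Qcal}{\mathcal{Q}}
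\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\title[Cotorsion pairs, Tor-pairs and local depth]
{Cotorsion pairs, Tor-pairs and local depth:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herbera, Hrbek and Le Gros proved that, over a commutative noetherian ring, the functions on the spectrum lying between zero and the local depth parametrise both the hereditary cotorsion pairs cogenerated by pure-injective modules of finite injective dimension and the hereditary $\Tor$-pairs generated by modules of finite flat dimension. We give a short proof of this theorem in full generality. It rests on a formula for the last nonvanishing $\Ext$ group, whose two inequalities come from applying one truncation lemma to two complexes.
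\end{abstract}

\maketitle

\section{Introduction}

Over a commutative noetherian ring $R$, a class of modules defined by the vanishing of $\Ext$ or $\Tor$ can often be read off from the prime spectrum, even when little is known about the modules that define it. Cotilting classes were described in this way in \cite{AHPST14}, and G\"obel and Trlifaj asked for a description of the $\Tor$-pairs \cite[\S 16.5, 3.]{GT12}. Herbera, Hrbek and Le Gros \cite[Theorem 4.17]{HHLG24} gave one for the hereditary $\Tor$-pairs generated by modules of finite flat dimension: these correspond to the functions $\phi\colon\Spec R\to\Zbb_{\geq0}$ with $\phi(\pp)\leq\depth R_\pp$. They showed moreover that the same functions account for all hereditary cotorsion pairs $(\Ccal,\Wcal)$ cogenerated by pure-injective modules of finite injective dimension.

Their proof first shows, by induction on the injective dimension, that $\Ccal$ is closed under injective envelopes. It then classifies the submodule closures of $\Ccal$ and of its shifts, and recovers $\Ccal$ by a second induction. That induction requires a reduction to local rings, which uses colocalisation, flat covers and the structure theorem for flat cotorsion modules, followed by the bound on the finitistic injective dimension of a local ring. The same authors later extended the $\Tor$-pair half of the theorem to schemes \cite[Theorem C]{HHLG26}, as a consequence of a much more general classification of semi-Bousfield classes. As outlined in its introduction, that work relies on a local-to-global principle, a substitute for minimality, and tensor nonvanishing formulae for unbounded complexes.

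In this paper we prove the whole of \cite[Theorem 4.17]{HHLG24} without any of these steps. Let $\delta(M)$ be the supremum of the degrees in which some $\Ext$ group from $M$ to one of the cogenerators is nonzero. Proposition~\ref{p:formula} states that
\[
\delta(M)=\sup_{\pp}\,\{\delta(k(\pp))-\depth M_\pp\}.
\]
One inequality comes from the minimal injective resolution of $M$. The other comes from the complex $\Hom_{R_\pp}(F,M_\pp)$, where $F$ is a free resolution of $k(\pp)$. The formula describes $\Ccal$ at once, its case $M=R$ is the bound $\phi\leq\depth$, and the same resolution $F$ supplies the generators of the $\Tor$-pair. Beyond basic homological algebra, we use only the Matlis--Bass description of injective resolutions and Auslander's theorem on $\Ext$ out of a direct limit.

The ingredients have precedents. Formulae of this shape go back to Ischebeck \cite[2.6]{Isc69} and Chouinard \cite{Cho76}; a close relative is the formula of Christensen, Foxby and Frankild for the restricted flat dimension \cite[Theorem 2.4(b)]{CFF02}. Splitting a residue field off a complex of vector spaces is a device familiar from Neeman's work \cite{Nee92}. Hrbek and Nakamura \cite[Lemma 2.6]{HN21} apply it to $\RHom_R(k(\pp),Y)$ for $Y$ in the coaisle of a $t$-structure, and theirs is the argument closest to ours. Unlike coaisles, our classes need not be closed under products. We compensate for this with the finite ranks in $F$ and the finite injective dimension of each cogenerator. Building a module from residue fields along its injective resolution is also standard, see \cite{AHPST14,HN21}, and our generators are a localised form of the transposes in \cite[Lemma 2.9]{AHPST14}. What we contribute is the observation that these ideas combine into a direct proof.

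Section~\ref{s:background} fixes the notation and states the standard facts we quote. Section~\ref{s:prelim} proves the formula and constructs the generators. The classification is Theorem~\ref{t:main} in Section~\ref{s:main}. We end by noting that pure-injectivity can be replaced in it by the closure of $\Ccal$ under localisation.

\section{Background}\label{s:background}

Throughout, $R$ is a commutative noetherian ring, of any Krull dimension, and modules need not be finitely generated. We write $k(\pp)=R_\pp/\pp R_\pp$, and $E(M)$ for the injective envelope of $M$. For $n\geq0$, $\Omega_nM$ is an $n$th syzygy and $\Omega_{-n}M$ is the $n$th minimal cosyzygy of $M$, with $\Omega_0M=M$.

\subsection{Cotorsion pairs and $\Tor$-pairs}\label{ss:pairs}
For a class of modules $\Xcal$ and $n\geq0$, put
\begin{align*}
{}^{\perp_{>n}}\Xcal&=\{M\mid \Ext^j_R(M,X)=0\text{ for all }X\in\Xcal,\ j>n\},\\
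\Xcal^{\top_{>n}}&=\{M\mid \Tor_j^R(X,M)=0\text{ for all }X\in\Xcal,\ j>n\}.
\end{align*}
We drop the index when $n=0$. The classes ${}^{\perp_1}\Xcal$, $\Xcal^{\perp_1}$ and $\Xcal^{\top_1}$ are defined in the same way by vanishing in degree one.

A \emph{cotorsion pair} $(\Ccal,\Wcal)$ satisfies $\Ccal={}^{\perp_1}\Wcal$ and $\Wcal=\Ccal^{\perp_1}$. It is \emph{cogenerated} by $\Qcal$ if $\Ccal={}^{\perp_1}\Qcal$. A \emph{$\Tor$-pair} $(\Ecal,\Ccal)^\top$ satisfies $\Ecal=\Ccal^{\top_1}$ and $\Ccal=\Ecal^{\top_1}$. It is \emph{generated} by $\Gcal$ if $\Ccal=\Gcal^{\top_1}$. Every class cogenerates a cotorsion pair and generates a $\Tor$-pair, and a pair of either kind is determined by $\Ccal$.

A pair is \emph{hereditary} if its two classes are orthogonal in all positive degrees. By dimension shifting, this holds for either kind of pair exactly when $\Ccal$ is closed under syzygies. For a hereditary cotorsion pair, put $\Ccal_{(n)}={}^{\perp_{>n}}\Wcal$. If $\Qcal$ cogenerates the pair, then $\Qcal\subseteq\Wcal$, so $\Ccal={}^\perp\Qcal$ and
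\begin{equation}\label{e:shift}
\Ccal_{(n)}=\{M\mid\Omega_nM\in\Ccal\}={}^{\perp_{>n}}\Qcal .
\end{equation}

\subsection{Pure-injective modules}
The character dual $G^+=\Hom_\Zbb(G,\Qbb/\Zbb)$ of a module $G$ is pure-injective, and
\begin{equation}\label{e:duality}
\Ext^j_R(M,G^+)\cong\Tor_j^R(G,M)^+\qquad(j\geq0),
\end{equation}
see \cite[Chapter 2]{GT12}. In particular, $G^+$ has finite injective dimension if $G$ has finite flat dimension. By Auslander's theorem \cite[Lemma 6.28]{GT12}, if $N$ is pure-injective and $(M_\alpha)$ is a direct system, then
\begin{equation}\label{e:auslander}
\Ext_R^j(\varinjlim M_\alpha,N)\cong\varprojlim\Ext^j_R(M_\alpha,N)\qquad(j\geq0).
\end{equation}

\subsection{Depth and injective resolutions}\label{ss:depth}
For a module $M$ and a prime $\pp$, let
\[
\depth M_\pp=\inf\{i\mid\Ext^i_{R_\pp}(k(\pp),M_\pp)\neq0\}\in\Zbb_{\geq0}\cup\{\infty\}.
\]
The number $\depth R_\pp$ is finite, and $\phi\leq\depth$ will mean $\phi(\pp)\leq\depth R_\pp$ for all $\pp$. The module $k(\pp)$ has depth $0$ at $\pp$ and depth $\infty$ at every prime $\qq\neq\pp$. Indeed, an element lying in just one of $\pp$ and $\qq$ acts on $\Ext^i_{R_\qq}(k(\qq),k(\pp)_\qq)$ both invertibly and as zero.

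We recall the results of Matlis and Bass \cite[Theorems 18.4, 18.5, 18.7]{Mat86}, see also \cite[Lemma 1.3]{AHPST14}. The module $E(R/\pp)$ is an $R_\pp$-module in which each element is killed by a power of $\pp$. Each term $E^i$ of the minimal injective resolution of $M$ is a direct sum of such modules, and
\begin{equation}\label{e:bass}
E(R/\pp)\text{ occurs in }E^i\iff\pp\in\Ass\Omega_{-i}M\iff\Ext^i_{R_\pp}(k(\pp),M_\pp)\neq0.
\end{equation}

\subsection{Complexes}
Complexes are indexed cohomologically, and $M[-t]$ is the module $M$ placed in degree $t$. For a complex $X$ and a module $N$ with injective resolution $I$, put $\Ext^j_R(X,N)=H^j\Hom_R(X,I)$. As a functor of $X$, this inverts quasi-isomorphisms, turns direct sums into products, and turns short exact sequences into long exact sequences \cite[Chapter 10]{Wei94}. Also, $\Ext^j_R(M[-t],N)=\Ext^{j+t}_R(M,N)$.

\section{Preliminary results}\label{s:prelim}

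\subsection{The last nonvanishing $\Ext$ group}
Fix a class $\Qcal$ of pure-injective modules, each of finite injective dimension. No common bound is assumed. For a module or complex $X$, define
\[
\delta(X)=\sup\{j\in\Zbb\mid\Ext^j_R(X,N)\neq0\text{ for some }N\in\Qcal\}\in\Zbb\cup\{\pm\infty\}.
\]
Thus $\delta$ is invariant under quasi-isomorphisms, $\delta(\bigoplus_\alpha X_\alpha)=\sup_\alpha\delta(X_\alpha)$, and $\delta(M[-t])=\delta(M)-t$. Each of the two hypotheses on $\Qcal$ is used in one lemma.

\begin{lemma}\label{l:limits}
For every module $M$ and prime $\pp$, we have $\delta(M_\pp)\leq\delta(M)$ and $\delta(E(R/\pp))\leq\delta(k(\pp))$.
\end{lemma}

\begin{proof}
For $N\in\Qcal$ and $j\geq0$, the modules $L$ with $\Ext^j_R(L,N)=0$ are closed under extensions and, by \eqref{e:auslander}, under direct limits. As $R_\pp$ is flat, $M_\pp$ is a direct limit of finite direct sums of copies of $M$. The module $E(R/\pp)$ is the directed union of its $R_\pp$-submodules of finite length, and these are iterated extensions of copies of $k(\pp)$.
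\end{proof}

\begin{lemma}\label{l:truncation}
If $X=(X^0\to X^1\to\cdots)$ is a complex, then
\[
\delta(X)\leq\sup_{i\geq0}\,\{\delta(X^i)-i\}.
\]
\end{lemma}

\begin{proof}
Let $j$ be an integer exceeding the right-hand side, and let $N\in\Qcal$. Then $\Ext^j_R(X^i[-i],N)=0$ for all $i$. The exact sequences of brutal truncations
\[
0\to X^{\geq i+1}\to X^{\geq i}\to X^i[-i]\to0
\]
therefore give embeddings
\[
\Ext_R^j(X,N)\hookrightarrow\Ext_R^j(X^{\geq1},N)\hookrightarrow\Ext_R^j(X^{\geq2},N)\hookrightarrow\cdots.
\]
Let $I$ be a bounded injective resolution of $N$. For large $r$, the complex $\Hom_R(X^{\geq r},I)$ is zero in degree $j$. Hence $\Ext^j_R(X,N)=0$.
\end{proof}

\begin{prop}\label{p:formula}
For every module $M$,
\begin{equation}\label{e:formula}
\delta(M)=\sup\{\delta(k(\pp))-\depth M_\pp\mid \pp\in\Spec R,\ \depth M_\pp<\infty\}.
\end{equation}
\end{prop}

\begin{proof}
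$(\leq)$ Let $E$ be the minimal injective resolution of $M$. If $E(R/\pp)$ occurs in $E^i$, then $\depth M_\pp\leq i$ by \eqref{e:bass}, so Lemma~\ref{l:limits} gives
\[
\delta(E(R/\pp))-i\leq\delta(k(\pp))-\depth M_\pp .
\]
Thus $\delta(E^i)-i$ is at most the right-hand side of \eqref{e:formula} for every $i$. By Lemma~\ref{l:truncation}, so is $\delta(E)=\delta(M)$.

$(\geq)$ Suppose that $t=\depth M_\pp$ is finite. Over $R_\pp$, choose a resolution $F$ of $k(\pp)$ by free modules of finite rank, and an injective resolution $J$ of $M_\pp$. There are quasi-isomorphisms
\[
X:=\Hom_{R_\pp}(F,M_\pp)\longrightarrow\Hom_{R_\pp}(F,J)\longleftarrow\Hom_{R_\pp}(k(\pp),J)=:Y.
\]
The complex $X$ lies in degrees $\geq0$, and its terms are finite direct sums of copies of $M_\pp$. So $\delta(X)\leq\delta(M_\pp)$ by Lemma~\ref{l:truncation}. On the other hand, $Y$ is a complex of $k(\pp)$-vector spaces with $H^t(Y)\neq0$, so it has $k(\pp)[-t]$ as a direct summand. Therefore
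\begin{equation}\label{e:local}
\delta(k(\pp))-t\leq\delta(Y)=\delta(X)\leq\delta(M_\pp),
\end{equation}
and $\delta(M_\pp)\leq\delta(M)$ by Lemma~\ref{l:limits}.
\end{proof}

\subsection{Generators of finite flat dimension}

\begin{prop}\label{p:generators}
Let $\phi\colon\Spec R\to\Zbb_{\geq0}$ satisfy $\phi\leq\depth$. There is a set $\Scal_\phi$ of modules of finite flat dimension such that $\Scal_\phi^{\top_1}=\Scal_\phi^\top$ and, for all $n\geq0$,
\begin{equation}\label{e:generators}
\Scal_\phi^{\top_{>n}}=\{M\mid\depth M_\pp\geq\phi(\pp)-n\text{ for all }\pp\}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\pp$, let $F$ be as in the previous proof, and write $F_i^*=\Hom_{R_\pp}(F_i,R_\pp)$. For $1\leq m\leq\phi(\pp)$, put $S_{\pp,m}=\Coker(F_{m-1}^*\to F_m^*)$. Since $m\leq\depth R_\pp$, the sequence
\[
0\to F_0^*\to F_1^*\to\cdots\to F_m^*\to S_{\pp,m}\to0
\]
is exact, so it is a finite flat resolution over $R$. As $F_i^*\otimes_RM\cong\Hom_{R_\pp}(F_i,M_\pp)$, we obtain
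\[
\Tor_j^R(S_{\pp,m},M)\cong\Ext^{m-j}_{R_\pp}(k(\pp),M_\pp)\qquad(j\geq1),
\]
where $\Ext$ is zero in negative degrees. Both claims follow for the set $\Scal_\phi=\{S_{\pp,m}\mid\pp\in\Spec R,\ 1\leq m\leq\phi(\pp)\}$.
\end{proof}

\section{The main classification}\label{s:main}

We can now prove the theorem of Herbera, Hrbek and Le Gros \cite[Theorem 4.17]{HHLG24}.

\begin{theorem}\label{t:main}
For a commutative noetherian ring $R$, the following are in bijection:
\begin{itemize}
\item[(i)] the hereditary $\Tor$-pairs $(\Ecal,\Ccal)^\top$ having a generating class whose members have finite flat dimension;
\item[(ii)] the hereditary cotorsion pairs $(\Ccal,\Wcal)$ having a cogenerating class whose members are pure-injective of finite injective dimension;
\item[(iii)] the functions $\phi\colon\Spec R\to\Zbb_{\geq0}$ with $\phi\leq\depth$;
\item[(iv)] the chains $X_0\subseteq X_1\subseteq\cdots$ of subsets of $\Spec R$ with $\Ass\Omega_{-n}R\subseteq X_n$ for all $n\geq0$.
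\end{itemize}
Corresponding pairs in \textup{(i)} and \textup{(ii)} have the same class $\Ccal$. The remaining maps are
\begin{align*}
\mathrm{(iii)}\to\mathrm{(i)}&\colon&\Ccal_\phi&=\{M\mid\depth M_\pp\geq\phi(\pp)\text{ for all }\pp\},\\
\mathrm{(ii)}\to\mathrm{(iii)}&\colon&\phi_\Ccal(\pp)&=\inf\{n\geq0\mid k(\pp)\in\Ccal_{(n)}\},\\
\mathrm{(ii)}\to\mathrm{(iv)}&\colon&X_n&=\Ass\Ccal_{(n)}=\textstyle\bigcup_{M\in\Ccal_{(n)}}\Ass M.
\end{align*}
\end{theorem}

\begin{proof}
$\mathrm{(i)}\to\mathrm{(ii)}$. If $\Gcal$ is a generating class as in (i), then $\Ccal={}^{\perp_1}(\Gcal^+)$ by \eqref{e:duality}, and $\Ccal$ is closed under syzygies. So $(\Ccal,\Ccal^{\perp_1})$ belongs to (ii). This map is injective, because $\Ccal$ determines the $\Tor$-pair.

$\mathrm{(ii)}\to\mathrm{(iii)}$. Define $\delta$ using a cogenerating class $\Qcal$ as in (ii). By \eqref{e:shift}, $M\in\Ccal_{(n)}$ if and only if $\delta(M)\leq n$. In particular, $\phi_\Ccal(\pp)=\max\{0,\delta(k(\pp))\}$. Since depths are non-negative, Proposition~\ref{p:formula} says that
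\[
M\in\Ccal\iff\depth M_\pp\geq\phi_\Ccal(\pp)\text{ for all }\pp.
\]
Taking $M=R$ gives $\phi_\Ccal\leq\depth$. Thus $\phi_\Ccal$ belongs to (iii), and $\Ccal=\Ccal_{\phi_\Ccal}$.

$\mathrm{(iii)}\to\mathrm{(i)}$. By Proposition~\ref{p:generators}, the class $\Ccal=\Ccal_\phi$ equals both $\Scal_\phi^{\top_1}$ and $\Scal_\phi^\top$, and the latter is closed under syzygies. So $\Scal_\phi$ generates a pair $(\Ecal,\Ccal)^\top$ in (i). The associated cotorsion pair is cogenerated by $\Scal_\phi^+$, so \eqref{e:shift}, \eqref{e:duality} and \eqref{e:generators} give
\begin{equation}\label{e:shifted}
\Ccal_{(n)}=\{M\mid\depth M_\pp\geq\phi(\pp)-n\text{ for all }\pp\}.
\end{equation}
By \S\ref{ss:depth}, it follows that $k(\pp)\in\Ccal_{(n)}$ if and only if $\phi(\pp)\leq n$. That is, $\phi_\Ccal=\phi$.

Hence $\mathrm{(iii)}\to\mathrm{(i)}\to\mathrm{(ii)}$ and $\mathrm{(ii)}\to\mathrm{(iii)}$ are mutually inverse. As $\mathrm{(i)}\to\mathrm{(ii)}$ is injective, all three maps are bijections.

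$\mathrm{(ii)}\to\mathrm{(iv)}$. Setting $X_n=\{\pp\mid\phi(\pp)\leq n\}$ identifies the functions $\Spec R\to\Zbb_{\geq0}$ with the increasing chains whose union is $\Spec R$. By \eqref{e:bass}, the least $n$ with $\pp\in\Ass\Omega_{-n}R$ is $\depth R_\pp$. So an increasing chain belongs to (iv) exactly when $\pp\in X_{\depth R_\pp}$ for all $\pp$. This identifies (iii) with (iv).

It remains to check that $X_n=\Ass\Ccal_{(n)}$ for $\Ccal=\Ccal_\phi$. If $\pp\in X_n$, then $k(\pp)\in\Ccal_{(n)}$ and $\pp\in\Ass k(\pp)$. Conversely, if $\pp\in\Ass M$ with $M\in\Ccal_{(n)}$, then $\depth M_\pp=0$, and so $\phi(\pp)\leq n$ by \eqref{e:shifted}.
\end{proof}

\begin{rmk}
One may instead read ``cogenerated'' and ``generated'' as $\Ccal={}^\perp\Qcal$ and $\Ccal=\Gcal^\top={}^\perp(\Gcal^+)$. This gives the same collections (i) and (ii), since the proof that $\Ccal=\Ccal_{\phi_\Ccal}$ uses only the equality $\Ccal={}^\perp\Qcal$.
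\end{rmk}

\begin{rmk}
The closure of $\Ccal$ under injective envelopes \cite[Corollary 4.4]{HHLG24}, on which the original proof is built, is now a consequence. By \eqref{e:bass}, the depth of $E(M)$ at $\pp$ is infinite unless $\pp\in\Ass M$. If $M\in\Ccal_\phi$, then $\phi$ vanishes at all such primes.
\end{rmk}

The proof also shows how much of pure-injectivity the theorem needs.

\begin{cor}
Let $(\Ccal,\Wcal)$ be a hereditary cotorsion pair cogenerated by a class $\Qcal$ of arbitrary modules of finite injective dimension. The following are equivalent:
\begin{itemize}
\item[(a)] the pair belongs to collection \textup{(ii)} of Theorem~\ref{t:main};
\item[(b)] $\Ccal$ is closed under direct limits;
\item[(c)] $M_\pp\in\Ccal$ for all $M\in\Ccal$ and all primes $\pp$.
\end{itemize}
\end{cor}

\begin{proof}
The implications $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}$ follow as in Lemma~\ref{l:limits}. Assume (c), and define $\delta$ using $\Qcal$.

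Eklof's lemma \cite[Lemma 6.2]{GT12} and dimension shifting show that $\Ext^j_R(L,N)=0$ whenever $L$ is the union of a chain $0=L_0\subseteq L_1\subseteq\cdots$ with $\Ext_R^j(L_{r+1}/L_r,N)=0$ for all $r$. Applied to the annihilators of the powers of $\pp$ in $E(R/\pp)$, this gives $\delta(E(R/\pp))\leq\delta(k(\pp))$ without pure-injectivity. Hence the proofs of \eqref{e:local} and of the inequality $\leq$ in \eqref{e:formula} remain valid.

Put $\phi(\pp)=\max\{0,\delta(k(\pp))\}$. The inequality $\leq$ gives $\Ccal_\phi\subseteq\Ccal$, while \eqref{e:local} and (c) give $\Ccal\subseteq\Ccal_\phi$. Since $R\in\Ccal$, we have $\phi\leq\depth$, and Theorem~\ref{t:main} yields (a).
\end{proof}

\end{document}
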